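\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\vf{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\Id{{\mathbf 1}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title[Quenched CLT in deterministic environment]{A short proof of the
quenched CLT for random walk in a deterministically changing environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

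\begin{document}

\begin{abstract}
Dolgopyat and Liverani proved the quenched CLT for a random walk that is
weakly influenced by a lattice of independent expanding maps. We derive their
theorem, under the same hypotheses, from the spectral gap of a single map and
elementary martingale estimates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A random walk is expected to be diffusive, in every dimension, when its
environment mixes quickly in time. The CLT for almost every realization of the
environment (the \emph{quenched} CLT) is known for environments that are
independent in space and time \cite{BMP, RAS} and for various Markovian ones
\cite{BZ, DKL, DL2}. Dolgopyat and Liverani \cite{DL} obtained it for an
environment that is random only at time zero, after which each site follows a
piecewise expanding map of the interval. Theirs is the only proof of this
result that we know.

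Here we give a much shorter one. Two changes account for most of the saving.

The first is the choice of norm. In \cite{DL}, following \cite{KL}, the
regularity of a measure is the \emph{supremum} over the sites of its variation,
and a spectral gap appears only after the dynamics is lifted to a covering
space. We use densities with respect to the stationary product measure, and we
take the \emph{sum} over the sites of a seminorm that vanishes at equilibrium.
One step of the walk disturbs finitely many sites, so the sum stays bounded,
and the transfer operator contracts it in one step on functions of zero mean.

The second concerns the time that two walks in the same environment spend close
to each other. In \cite{DL} it is estimated by an excursion decomposition,
which rests on an annealed invariance principle, large deviations and a
gambler's ruin comparison. We observe that the difference of the two walks
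stays within a bounded distance of a martingale, and that this martingale is
nondegenerate even when the walks are at the same site. Applying a convex
function to it gives the estimate in a few lines. The same observation shows
that the limiting variance is positive.

We need no perturbation theory of eigenvalues, no coboundary argument and no
potential theory. Beyond basic measure theory and probability, we quote only
the spectral gap \eqref{eq:gap} of one interval map and Burkholder's
inequality.

Several ideas are borrowed. Deducing a quenched CLT from a second moment
estimate for two walks goes back to Bolthausen and Sznitman \cite{BS}. We keep
this outline from \cite{DL}, together with the idea of controlling the
environment conditioned on both paths (our Lemma \ref{lem:filter} is the
analogue of \cite[Section 3.4]{DL}). Sums of single site seminorms are familiar
from Dobrushin's method, see \cite[Chapter I]{Li}. Perturbation at the level of
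densities is used in \cite{KO, ABF}, under an $L^2$ spectral gap which a
deterministic environment cannot have. The martingale approximation is Gordin's
\cite{Go}, and one is used for Markovian environments in \cite{DKL}. The
convexity argument is the one behind Tanaka's formula \cite[Chapter VI]{RY}; a
discrete form of that formula is applied in \cite{HDCC} to two walks in a
space-time random environment.

Section \ref{sec:model} describes the model and reduces the main result,
Theorem \ref{thm:main}, to two facts about the environment and a second moment
bound. The facts about the environment are proved in Section \ref{sec:env}. The
second moment bound is proved in Section \ref{sec:second}, using the estimate
on close encounters of Section \ref{sec:encounters}.

\begin{conv}
The letter $C$ and the symbol $\cO$ refer to constants that may change from
line to line. They may depend on the model and on the vector $t$ fixed in
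Section \ref{sec:annealed}, but never on times, distances or the realization of
the process.
\end{conv}

\section{Model and Results}
\label{sec:model}

Let $I=[0,1]$ and $\Theta=I^{\bZ^d}$, with $d\geq1$, and let
$(\tau^z\theta)_q=\theta_{q+z}$. A function on $\Theta$ is \emph{local} if it
depends on finitely many coordinates. The four assumptions below are those of
\cite{DL}.

\begin{ass}[Dynamics]\label{ass:dyn}
The environment at time $n$ is $F^n\theta$, where $(F\theta)_q=T(\theta_q)$ and
$T:I\to I$ is piecewise $\cC^2$, topologically mixing, and satisfies
$|T'|\geq\lambda>2$.
\end{ass}

Let $\cL$ be the transfer operator of $T$, defined by
$\int\cL u\cdot\psi=\int u\cdot\psi\circ T$. On the space $BV$ of functions of
bounded variation we use the norm
\[
\|u\|_{BV}=\sup\Big\{\int_I u\vf'\;:\;\vf\in\cC^1(I),\ |\vf|_\infty\leq1\Big\}.
\]
It is classical (see \cite{HK} and \cite[Chapter 3]{Ba}) that $T$ has a unique
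absolutely continuous invariant probability measure $\mu_0=h\,dx$, that
$h\in BV$, and that for some $C_1\geq1$ and $\kappa\in(0,1)$
\begin{equation}\label{eq:gap}
\Big\|\cL^nu-h\int_Iu\Big\|_{BV}\leq C_1\kappa^n\|u\|_{BV}
\qquad(u\in BV,\ n\geq0).
\end{equation}
This is also the starting point of \cite{DL}. The measure
$\mu=\mu_0^{\otimes\bZ^d}$ is invariant under $F$ and under the shifts. We fix
three constants, which depend only on $T$:
\begin{equation}\label{eq:constants}
K=2C_1\|h\|_{BV}\geq1,\qquad \eta=\frac{1+\kappa}2,\qquad
\ve_1=\frac{1-\eta}{20K}.
\end{equation}

Let $\Lambda=\{z\in\bZ^d:|z|\leq C_0\}$ and let $(\pi_z(\theta))_{z\in\Lambda}$
be a probability vector that depends only on $(\theta_q)_{q\in\Lambda}$. Under
the quenched law ${\bf P}_\theta$, with expectation $\bE_\theta$, the walk is
the Markov chain with $X_0=0$ and
\[
{\bf P}_\theta(X_{n+1}=X_n+z\mid X_0,\dots,X_n)=\pi_z(\tau^{X_n}F^n\theta).
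\]
For a local function put
$\|\phi\|_{\cC^1}=|\phi|_\infty+\sum_q|\partial_{\theta_q}\phi|_\infty$. This
norm is submultiplicative.\footnote{Another convention for the $\cC^1$ norm
would only change $\ve_1$ by a factor depending on $\Lambda$.}

\begin{ass}[Smoothness]\label{ass:smooth}
Each $\pi_z$ is of class $\cC^1$.
\end{ass}

\begin{ass}[Weak dependence]\label{ass:pert}
For some probability vector $(a_z)_{z\in\Lambda}$ we have
$\|\pi_z-a_z\|_{\cC^1}\leq\ve a_z$ for all $z$.
\end{ass}

\begin{ass}[Ellipticity]\label{ass:ell}
There is no $l\in\bZ^d\setminus\{0\}$ with
$\big|\sum_z\pi_ze^{i\la l,z\ra}\big|\equiv1$.
\end{ass}

From now on these assumptions are in force, with $\ve\leq\ve_1$. Since
$\pi_z\equiv0$ when $a_z=0$, we consider only steps $z$ with $a_z>0$.

\subsection{The environment viewed from the walk}

Under ${\bf P}_\theta$ the process $\tau^{X_n}F^n\theta$ is a Markov chain with
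transition operator
\[
Sf=\sum_z\pi_z\cdot f\circ\tau^z\circ F.
\]
To state its mixing property we need a norm on densities. For a bounded Borel
function $f:I\to\bR$ let
\[
V(f)=\sup_{n\geq0}\kappa^{-n}\|\cL^n(fh)-\mu_0(f)h\|_{BV}.
\]
This is a seminorm, possibly infinite, which vanishes on constants. For a
bounded local Borel function $\rho:\Theta\to\bR$ let $\rho_{q,\theta}:I\to\bR$
be its section at the site $q$, obtained by freezing all the coordinates of
$\theta$ except $\theta_q$. Writing $|\rho|_1=\mu(|\rho|)$, we set
\[
V_q(\rho)=\int V(\rho_{q,\theta})\,\mu(d\theta),\qquad
[\rho]=\sum_{q\in\bZ^d}V_q(\rho),\qquad \|\rho\|=|\rho|_1+[\rho].
\]
Let $\cD$ be the space of such functions with $[\rho]<\infty$. Both
$[\,\cdot\,]$ and $\|\cdot\|$ are shift invariant, and $[1]=0$.

\begin{thm}\label{thm:mixing}
There is a probability measure $\mu^w\ll\mu$ such that, for all $\rho\in\cD$,
all bounded Borel $f$ and all $n\geq0$,
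\[
|\mu(\rho\,S^nf)-\mu(\rho)\mu^w(f)|\leq\eta^n\|\rho\|\,|f|_\infty.
\]
\end{thm}

Now draw $\theta$ from $\mu$ and, given $\theta$, let $X$ and $Y$ be
independent walks with law ${\bf P}_\theta$. We write $\bP$ and $\bE$ for the
law and the expectation of $(\theta,X,Y)$. The filtration
$\cF_n=\sigma(X_k,Y_k:k\leq n)$ records the two paths but not $\theta$.

\begin{lemma}\label{lem:filter}
Given $\cF_n$, the law of $F^n\theta$ is $\rho_n\mu$, where $\rho_n\in\cD$ and
$\|\rho_n\|\leq2$.
\end{lemma}

Both statements are proved in Section \ref{sec:env}.

\subsection{Annealed estimates}
\label{sec:annealed}

Define $v=\sum_zz\,\mu^w(\pi_z)$. Fix $t\in\bR^d\setminus\{0\}$ and put
\[
x_n=\la t,X_n-nv\ra,\quad y_n=\la t,Y_n-nv\ra,\quad
\xi_n=x_{n+1}-x_n,\quad \xi'_n=y_{n+1}-y_n.
\]
The unperturbed step has mean $\bar z=\sum_za_zz$, and its standard deviation
in the direction $t$ is
\[
s=\Big(\sum_za_z\la t,z-\bar z\ra^2\Big)^{1/2}.
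\]
We have $s>0$. Otherwise the differences of the possible steps would not span
$\bR^d$. Being integer vectors, they would all be orthogonal to some
$l\in\bZ^d\setminus\{0\}$, contrary to Assumption \ref{ass:ell}.

\begin{prop}\label{prop:mart}
There is a matrix $\Sigma^2>0$ with the following property. For each $t\neq0$
there are $\cF_n$-martingales $M,M'$ with $M_0=M_0'$ such that, setting
$D=M-M'$ and $\sigma^2=\la t,\Sigma^2t\ra$, for all $n\geq0$ and $\ell\geq1$:
\begin{enumerate}[(i)]
\item $|M_n-x_n|\leq s/10$ and $|M'_n-y_n|\leq s/10$; in particular $M$, $M'$
and $D$ have bounded increments;
\item $\bE((D_{n+1}-D_n)^2\mid\cF_n)\geq s^2/4$;
\item $\bE((M_{n+\ell}-M_n)^2\mid\cF_n)=\sigma^2\ell+\cO(\sqrt\ell)$, and the
same holds for $M'$.
\end{enumerate}
\end{prop}

\begin{proof}
The local drift $g=\sum_z\pi_z\la t,z-v\ra$ satisfies $\mu^w(g)=0$. It differs
by a constant from $\sum_z(\pi_z-a_z)\la t,z-\bar z\ra$, which is bounded by
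$\ve s$ by the Cauchy--Schwarz inequality. The left hand side in Theorem
\ref{thm:mixing} does not change when a constant is added to $f$. Hence, by
shift invariance,
\begin{equation}\label{eq:drift}
|\mu(\rho\cdot(S^kg)\circ\tau^q)|\leq\ve s\,\eta^k\|\rho\|
\qquad(\rho\in\cD,\ q\in\bZ^d,\ k\geq0).
\end{equation}
Given $\theta$ and $\cF_n$, the future displacements of $X$ and $Y$ are
independent walks in the environments $\tau^{X_n}F^n\theta$ and
$\tau^{Y_n}F^n\theta$. So Lemma \ref{lem:filter} gives
\begin{equation}\label{eq:forget}
|\bE(\xi_{n+k}\mid\cF_n)|=|\mu(\rho_n\cdot(S^kg)\circ\tau^{X_n})|
\leq2\ve s\,\eta^k.
\end{equation}
Therefore
\[
M_n=\sum_{k\geq0}\bE(\xi_k\mid\cF_n)=x_n+\sum_{k\geq0}\bE(\xi_{n+k}\mid\cF_n)
\]
is a martingale, and $|M_n-x_n|\leq2\ve s/(1-\eta)\leq s/10$. Define $M'$ in
the same way from $\xi'$. By symmetry the constants $M_0$ and $M'_0$ are equal.
This proves (i).

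Since $\pi_z\geq(1-\ve)a_z$,
\[
\bE((\xi_n-\xi'_n)^2\mid\cF_n)\geq(1-\ve)^2\sum_{z,w}a_za_w\la t,z-w\ra^2
=2(1-\ve)^2s^2\geq s^2.
\]
By (i), $D_{n+1}-D_n$ differs from $\xi_n-\xi'_n$ by at most $2s/5$. The
triangle inequality in conditional $L^2$ gives (ii).

For (iii) let $G_m(\theta)=\bE_\theta(\xi_0\xi_m)$ and $c_m=\mu^w(G_m)$. If
$0\leq j\leq k$, Theorem \ref{thm:mixing} gives
\[
\bE(\xi_{n+j}\xi_{n+k}\mid\cF_n)
=\mu(\rho_n\cdot(S^jG_{k-j})\circ\tau^{X_n})=c_{k-j}+\cO(\eta^j).
\]
The left hand side is also $\cO(\eta^{k-j})$: for $k>j$, condition first on
$\cF_{n+j+1}$ and use \eqref{eq:forget}. Letting $j\to\infty$ with $k-j=m$
fixed, we find $c_m=\cO(\eta^m)$. The error in the last display is thus
$\cO(\min\{\eta^j,\eta^{k-j}\})=\cO(\eta^{k/2})$, which is summable over
$0\leq j\leq k$. Consequently
\begin{equation}\label{eq:variance}
\bE((x_{n+\ell}-x_n)^2\mid\cF_n)=\sigma^2\ell+\cO(1),\qquad
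\sigma^2:=c_0+2\sum_{m\geq1}c_m.
\end{equation}
By (i) and the Cauchy--Schwarz inequality, replacing $x$ by $M$ changes the
left hand side by $\cO(\sqrt\ell)$. This proves (iii).

Taking $n=0$ in \eqref{eq:variance} shows that $\sigma^2$, as a function of
$t$, is a pointwise limit of quadratic forms. So
$\sigma^2=\la t,\Sigma^2t\ra$ for a symmetric matrix $\Sigma^2$. Finally, (ii)
and (iii) give $\ell s^2/4\leq\bE(D_\ell^2)\leq4\sigma^2\ell+\cO(\sqrt\ell)$,
whence $\sigma^2\geq s^2/16>0$.
\end{proof}

\subsection{Main result: the quenched CLT}

\begin{thm}[Dolgopyat--Liverani]\label{thm:main}
Suppose that Assumptions \ref{ass:dyn}--\ref{ass:ell} hold with $\ve\leq\ve_1$,
and let $v$ and $\Sigma^2>0$ be as above. Then, for $\mu$-almost every
$\theta$,
\begin{enumerate}[(a)]
\item $X_N/N\to v$, ${\bf P}_\theta$-almost surely;
\item $(X_N-Nv)/\sqrt N\Rightarrow\cN(0,\Sigma^2)$ under ${\bf P}_\theta$.
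\end{enumerate}
\end{thm}

Averaging over $\theta$ shows that $v$ and $\Sigma^2$ are the annealed velocity
and variance, so they agree with the constants in \cite{DL}. The proof uses the
following estimate, which is established in Section \ref{sec:second}.

\begin{lemma}\label{lem:second}
If $N=\ell^5$ for a positive integer $\ell$, then
\[
\int\Big|\bE_\theta\big(e^{ix_N/\sqrt N}\big)-e^{-\sigma^2/2}\Big|^2
\mu(d\theta)\leq CN^{-1/10}.
\]
\end{lemma}

\begin{proof}[{\bfseries Proof of Theorem \ref{thm:main}}]
Burkholder's inequality (see \cite[Chapter 2]{HH}) says that a martingale $Z$
with $Z_0=0$ satisfies
$\bE\max_{j\leq m}Z_j^4\leq C\,\bE\big[(\sum_{j<m}(Z_{j+1}-Z_j)^2)^2\big]$.
Together with Proposition \ref{prop:mart}(i) it gives
\begin{equation}\label{eq:fourth}
\bE\max_{j\leq m}|x_{n+j}-x_n|^4\leq Cm^2\qquad(n\geq0,\ m\geq1).
\end{equation}
Hence $\sum_N\bE|x_N/N|^4<\infty$, and $x_N/N\to0$ $\bP$-almost surely. Letting
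$t$ run through a basis of $\bR^d$ and using Fubini's theorem, we obtain (a).

Let $N_k=k^{20}$. The bound in Lemma \ref{lem:second} is summable along this
sequence. So, for almost every $\theta$,
\begin{equation}\label{eq:char}
\bE_\theta\big(e^{ix_N/\sqrt N}\big)\longrightarrow e^{-\sigma^2/2}
\end{equation}
along $N=N_k$. Since $N_{k+1}-N_k\leq CN_k/k$, for $N_k\leq N\leq N_{k+1}$ we
have
\[
\Big|\frac{x_N}{\sqrt N}-\frac{x_{N_k}}{\sqrt{N_k}}\Big|
\leq\frac{|x_N-x_{N_k}|+Ck^{-1}|x_{N_k}|}{\sqrt{N_k}}.
\]
By \eqref{eq:fourth}, the maximum of this quantity over such $N$ has fourth
moment $\cO(k^{-2})$. It therefore tends to zero $\bP$-almost surely, and so
${\bf P}_\theta$-almost surely for almost every $\theta$. By bounded
convergence, \eqref{eq:char} holds along all the integers for almost every
$\theta$.

The vector $t\neq0$ was arbitrary. By Fubini's theorem, almost every $\theta$
satisfies \eqref{eq:char} for Lebesgue almost every $t$. For such $\theta$ and
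for $\vf\in\cC_c^\infty(\bR^d)$, Fourier inversion and dominated convergence
give
\[
\bE_\theta\,\vf\Big(\frac{X_N-Nv}{\sqrt N}\Big)\longrightarrow
\int\vf\,d\cN(0,\Sigma^2).
\]
Since the limit is a probability measure, (b) follows.
\end{proof}

\section{Proofs: Densities on the environment}
\label{sec:env}

\subsection{Properties of the norm}

Let $p(x,dy)$ be the conditional law of $y$ given $Ty=x$, when $y$ has law
$\mu_0$. This Markov kernel preserves $\mu_0$, and the operator
$P_0f(x)=\int f(y)\,p(x,dy)$ satisfies $hP_0f=\cL(fh)$. Let $P$ act on local
functions by applying $P_0$ in each coordinate. Then
\[
\mu(P\rho\cdot f)=\mu(\rho\cdot f\circ F),
\]
so $P$ describes how densities evolve under $F$. For $B\subset\bZ^d$ let
$\Pi_B$ denote integration, with respect to $\mu$, of the coordinates outside
$B$.

\begin{lemma}\label{lem:norm}
Let $\rho\in\cD$, let $\phi$ be a local $\cC^1$ function, and let $\psi$ be a
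bounded local Borel function of the coordinates outside $B$. Then
\begin{enumerate}[(a)]
\item $|\rho-\mu(\rho)|_1\leq[\rho]$;
\item $[P(\phi\rho)]\leq\kappa[\rho]+K\|\phi-1\|_{\cC^1}\|\rho\|$;
\item $\|\Pi_B(\psi\rho)\|\leq|\psi|_\infty\|\rho\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with one site. For $u\in BV$ and $b\in\cC^1(I)$ we
have\footnote{For the first inequality, test $u$ against primitives $\vf$ of
continuous functions bounded by $1$. For the second, write
$b\vf'=(b\vf)'-b'\vf$ and use the first.}
$\int|u|\leq\|u\|_{BV}$ and
$\|bu\|_{BV}\leq(|b|_\infty+|b'|_\infty)\|u\|_{BV}$. We claim that, when
$V(f)<\infty$,
\begin{align}
\mu_0(|f-\mu_0(f)|)&\leq V(f),\label{eq:one1}\\
V(P_0f)&\leq\kappa V(f),\label{eq:one2}\\
V(bf)&\leq|b|_\infty V(f)+K|b'|_\infty\big(V(f)+\mu_0(|f|)\big).
\label{eq:one3}
\end{align}
The term $n=0$ in the definition of $V$ gives \eqref{eq:one1}, and shifting $n$
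by one gives \eqref{eq:one2}. For \eqref{eq:one3} write $b=b(0)+\tilde b$, so
that $|\tilde b|_\infty\leq|b'|_\infty$. Then
$V(b(0)f)\leq|b|_\infty V(f)$ and, by \eqref{eq:gap},
\[
V(\tilde bf)\leq C_1\|\tilde bfh\|_{BV}\leq2C_1|b'|_\infty\|fh\|_{BV}
\leq2C_1|b'|_\infty\big(V(f)+|\mu_0(f)|\,\|h\|_{BV}\big).
\]
Since $\|h\|_{BV}\geq1$, the claim follows.

To pass to many sites, note that
\[
V(f)=\sup_{n,\vf}\kappa^{-n}
\big|\mu_0(f\cdot\vf'\circ T^n)-\mu_0(f)\mu_0(\vf')\big|,
\]
where $\vf$ runs over the countably many polynomials with rational coefficients
and $|\vf|_\infty\leq1$. So, for a bounded jointly measurable family
$(f_\omega)$ and a probability measure $\nu$, the function
$\omega\mapsto V(f_\omega)$ is measurable and
\begin{equation}\label{eq:convex}
V\Big(\int f_\omega\,\nu(d\omega)\Big)\leq\int V(f_\omega)\,\nu(d\omega).
\end{equation}

(a) Let $A_q$ denote integration of the coordinate $\theta_q$ with respect to
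$\mu_0$. It is a contraction of $L^1(\mu)$, and
$|\rho-A_q\rho|_1\leq V_q(\rho)$ by \eqref{eq:one1}. If $\rho$ depends on the
sites $q_1,\dots,q_m$, it remains to write
$\rho-\mu(\rho)=\sum_{j=1}^mA_{q_1}\cdots A_{q_{j-1}}(\rho-A_{q_j}\rho)$.

(b) Applying $P_0$ in the coordinate $q$ multiplies $V_q$ by at most $\kappa$,
by \eqref{eq:one2}. Applying it in another coordinate does not increase $V_q$,
by \eqref{eq:convex} and the invariance of $\mu_0$. Hence
\[
[P(\phi\rho)]\leq\kappa[\phi\rho]\leq\kappa[\rho]+[(\phi-1)\rho].
\]
Integrating \eqref{eq:one3} gives
$V_q((\phi-1)\rho)\leq|\phi-1|_\infty V_q(\rho)
+K|\partial_{\theta_q}\phi|_\infty\|\rho\|$. Now sum over $q$.

(c) Clearly $|\Pi_B(\psi\rho)|_1\leq|\psi|_\infty|\rho|_1$, and
$V_q(\Pi_B(\psi\rho))=0$ for $q\notin B$. For $q\in B$ the sections of $\psi$
at $q$ are constant, so \eqref{eq:convex} gives
$V_q(\Pi_B(\psi\rho))\leq|\psi|_\infty V_q(\rho)$.
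\end{proof}

\subsection{Mixing and conditioning}

Put $\phi_z=\pi_z/a_z$, so that $\|\phi_z-1\|_{\cC^1}\leq\ve$. Recall from
\eqref{eq:constants} that $20K\ve\leq1-\eta=\eta-\kappa$.

\begin{proof}[{\bfseries Proof of Theorem \ref{thm:mixing}}]
The operator $L\rho=\sum_za_zP(\phi_z\rho)\circ\tau^{-z}$ is positive and
satisfies $\mu(L\rho\cdot f)=\mu(\rho\,Sf)$. In particular it preserves
integrals. By Lemma \ref{lem:norm}(b),
\[
[L\rho]\leq\kappa[\rho]+K\ve\|\rho\|.
\]
If $\mu(\rho)=0$, then $\|\rho\|\leq2[\rho]$ by Lemma \ref{lem:norm}(a), so
$[L\rho]\leq\eta[\rho]$. Iterating, we get
\begin{equation}\label{eq:contract}
|L^n\rho|_1\leq[L^n\rho]\leq\eta^n[\rho]\qquad(\rho\in\cD,\ \mu(\rho)=0).
\end{equation}
Since $[L1-1]=[L1]\leq K\ve\leq1-\eta$, it follows that
$|L^{n+1}1-L^n1|_1\leq(1-\eta)\eta^n$. Thus $L^n1$ converges in $L^1(\mu)$ to a
probability density $\rho_*$, and $|L^n1-\rho_*|_1\leq\eta^n$. For any
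$\rho\in\cD$, applying \eqref{eq:contract} to $\rho-\mu(\rho)$ gives
\[
|L^n\rho-\mu(\rho)\rho_*|_1\leq\eta^n[\rho]+\eta^n|\mu(\rho)|
\leq\eta^n\|\rho\|.
\]
The theorem follows with $\mu^w=\rho_*\mu$.
\end{proof}

\begin{proof}[{\bfseries Proof of Lemma \ref{lem:filter}}]
We show by induction that the density $\rho_n$ exists and that
$[\rho_n]\leq1$. At time zero $\rho_0=1$. Given $\theta$ and $\cF_n$, the next
steps of $X$ and $Y$ are $z$ and $w$ with probability
$a_za_w\,\phi(F^n\theta)$, where
\[
\phi=(\phi_z\circ\tau^{X_n})(\phi_w\circ\tau^{Y_n}),\qquad
\|\phi-1\|_{\cC^1}\leq2\ve+\ve^2\leq3\ve.
\]
When these steps occur, Bayes' formula gives
$\rho_{n+1}=P(\phi\rho_n)/\mu(\phi\rho_n)$. By Lemma \ref{lem:norm}(b),
\[
[\rho_{n+1}]\leq\frac{\kappa+6K\ve}{1-3\ve}\leq1.\qedhere
\]
\end{proof}

\section{Proofs: The second moment via two walks}
\label{sec:second}

To prove Lemma \ref{lem:second} we cut time into blocks of length $\ell$. If
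the walks begin a block far apart, their displacements during the block are
almost uncorrelated. The other blocks are rare, by the following lemma, whose
proof is in Section \ref{sec:encounters}.

\begin{lemma}\label{lem:encounters}
For all $R\geq1$ and $N\geq1$,
\[
\sum_{n=0}^{N-1}\bP(|X_n-Y_n|\leq R)\leq CR\sqrt N.
\]
\end{lemma}

\begin{proof}[{\bfseries Proof of Lemma \ref{lem:second}}]
Suppose first that $|X_n-Y_n|>2C_0\ell$, and let $0\leq j,k<\ell$. The function
$f=(S^kg)\circ\tau^{X_n}$ depends only on the sites in
$B=\{q:|q-X_n|\leq C_0\ell\}$, while $\psi=(S^jg)\circ\tau^{Y_n}$ depends only
on sites outside $B$. Hence
\[
\bE(\xi_{n+k}\xi'_{n+j}\mid\cF_n)=\mu(\rho_n\psi f)
=\mu\big(\Pi_B(\psi\rho_n)\,f\big)=\cO(\eta^k),
\]
by \eqref{eq:drift}, because $\|\Pi_B(\psi\rho_n)\|\leq2|g|_\infty$ by Lemma
\ref{lem:norm}(c). By symmetry the same quantity is $\cO(\eta^j)$, so it is
$\cO(\eta^{(j+k)/2})$. Summing over $j$ and $k$ gives
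$\bE((x_{n+\ell}-x_n)(y_{n+\ell}-y_n)\mid\cF_n)=\cO(1)$. Proposition
\ref{prop:mart}(i), \eqref{eq:variance} and the Cauchy--Schwarz inequality then
yield
\begin{equation}\label{eq:cross}
\bE\big((M_{n+\ell}-M_n)(M'_{n+\ell}-M'_n)\mid\cF_n\big)=\cO(\sqrt\ell).
\end{equation}
If instead $|X_n-Y_n|\leq2C_0\ell$, the left hand side of \eqref{eq:cross} is
$\cO(\ell)$, by Proposition \ref{prop:mart}(iii).

Let $(W,\gamma)$ be either $(M,\sigma^2)$ or $(D,2\sigma^2)$, and put
$Q_n=\bE((W_{n+\ell}-W_n)^2\mid\cF_n)$. In both cases Proposition
\ref{prop:mart}(iii) and the preceding paragraph give
\begin{equation}\label{eq:Q}
|Q_n-\gamma\ell|\leq C\sqrt\ell+C\ell\,\Id_{\{|X_n-Y_n|\leq2C_0\ell\}}.
\end{equation}
The variables $U_n=\exp\big(\frac{iW_n}{\sqrt N}+\frac{\gamma n}{2N}\big)$,
$0\leq n\leq N$, are bounded by $e^{\gamma/2}$. Since $W$ is a martingale,
$|W_{n+\ell}-W_n|\leq C\ell$ and $Q_n\leq C\ell$, Taylor's formula gives
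\[
\begin{split}
\bE(U_{n+\ell}\mid\cF_n)
&=U_n\,e^{\frac{\gamma\ell}{2N}}
\Big(1-\frac{Q_n}{2N}+\cO(\ell^3N^{-3/2})\Big)\\
&=U_n\Big(1+\frac{\gamma\ell-Q_n}{2N}+\cO(\ell^3N^{-3/2})\Big).
\end{split}
\]
Take expectations and sum over the $N/\ell$ values $n=0,\ell,\dots,N-\ell$. By
\eqref{eq:Q}, Lemma \ref{lem:encounters} and $N=\ell^5$,
\[
|\bE(U_N)-U_0|\leq C\Big(\frac1{\sqrt\ell}+\frac\ell N\cdot\ell\sqrt N
+\frac{\ell^2}{\sqrt N}\Big)\leq CN^{-1/10}.
\]
Now $U_0=1+\cO(N^{-1/2})$, $M_N=x_N+\cO(1)$ and $D_N=x_N-y_N+\cO(1)$. Therefore
\[
\begin{split}
\bE\big(e^{ix_N/\sqrt N}\big)&=e^{-\sigma^2/2}+\cO(N^{-1/10}),\\
\bE\big(e^{i(x_N-y_N)/\sqrt N}\big)&=e^{-\sigma^2}+\cO(N^{-1/10}).
\end{split}
\]
Since $X$ and $Y$ are independent given $\theta$, the integral in Lemma
\ref{lem:second} equals
\[
\bE\big(e^{i(x_N-y_N)/\sqrt N}\big)
-2e^{-\sigma^2/2}\operatorname{Re}\bE\big(e^{ix_N/\sqrt N}\big)+e^{-\sigma^2}
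=\cO(N^{-1/10}).\qedhere
\]
\end{proof}

\section{Close encounters}
\label{sec:encounters}

The last step uses only parts (i) and (ii) of Proposition \ref{prop:mart}.

\begin{proof}[{\bfseries Proof of Lemma \ref{lem:encounters}}]
Consider the convex function $\Phi(x)=\sqrt{R^2+x^2}$. If $|X_n-Y_n|\leq R$,
then $|D_n|$ and $|D_{n+1}|$ are at most $CR$, by Proposition
\ref{prop:mart}(i). In that case
$\Phi''(x)=R^2(R^2+x^2)^{-3/2}\geq(CR)^{-1}$ for all $x$ between $D_n$ and
$D_{n+1}$. So Taylor's formula gives, in all cases,
\[
\Phi(D_{n+1})-\Phi(D_n)\geq\Phi'(D_n)(D_{n+1}-D_n)
+\frac{(D_{n+1}-D_n)^2}{CR}\,\Id_{\{|X_n-Y_n|\leq R\}}.
\]
The first term on the right has mean zero, because $D$ is a martingale. Take
expectations, apply Proposition \ref{prop:mart}(ii) to the second term, and sum
over $n$. Since $D_0=0$ and $D$ has bounded increments,
\[
\frac{s^2}{CR}\sum_{n=0}^{N-1}\bP(|X_n-Y_n|\leq R)
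\leq\bE\,\Phi(D_N)-\Phi(0)\leq\bE|D_N|\leq\big(\bE D_N^2\big)^{1/2}
\leq C\sqrt N.
\]
As $s>0$, this proves the lemma and completes the proof of Theorem
\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} L. Avena, O. Blondel and A. Faggionato, \emph{Analysis of random
walks in dynamic random environments via $L^2$-perturbations}, Stochastic
Process. Appl. \textbf{128} (2018), 3490--3530.

\bibitem{Ba} V. Baladi, \emph{Positive Transfer Operators and Decay of
Correlations}, World Scientific, 2000.

\bibitem{BZ} A. Bandyopadhyay and O. Zeitouni, \emph{Random walk in dynamic
Markovian random environment}, ALEA \textbf{1} (2006), 205--224.

\bibitem{BMP} C. Boldrighini, R. A. Minlos and A. Pellegrinotti, \emph{Random
walks in quenched i.i.d. space-time random environment are always a.s.
diffusive}, Probab. Theory Related Fields \textbf{129} (2004), 133--156.

\bibitem{BS} E. Bolthausen and A.-S. Sznitman, \emph{On the static and dynamic
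points of view for certain random walks in random environment}, Methods Appl.
Anal. \textbf{9} (2002), 345--375.

\bibitem{DKL} D. Dolgopyat, G. Keller and C. Liverani, \emph{Random walk in
Markovian environment}, Ann. Probab. \textbf{36} (2008), 1676--1710.

\bibitem{DL} D. Dolgopyat and C. Liverani, \emph{Random walk in
deterministically changing environment}, ALEA \textbf{4} (2008), 89--116;
arXiv:0804.3497.

\bibitem{DL2} D. Dolgopyat and C. Liverani, \emph{Non-perturbative approach to
random walk in Markovian environment}, Electron. Commun. Probab. \textbf{14}
(2009), 245--251.

\bibitem{Go} M. I. Gordin, \emph{The central limit theorem for stationary
processes}, Soviet Math. Dokl. \textbf{10} (1969), 1174--1176.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its
Application}, Academic Press, 1980.

\bibitem{HDCC} J. Hass, H. Drillick, I. Corwin and E. Corwin, \emph{Universal
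KPZ fluctuations for moderate deviations of random walks in random
environments}, arXiv:2504.00266.

\bibitem{HK} F. Hofbauer and G. Keller, \emph{Ergodic properties of invariant
measures for piecewise monotonic transformations}, Math. Z. \textbf{180}
(1982), 119--140.

\bibitem{KL} G. Keller and C. Liverani, \emph{Uniqueness of the SRB measure for
piecewise expanding weakly coupled map lattices in any dimension}, Comm. Math.
Phys. \textbf{262} (2006), 33--50.

\bibitem{KO} T. Komorowski and S. Olla, \emph{On mobility and Einstein relation
for tracers in time-mixing random environments}, J. Stat. Phys. \textbf{118}
(2005), 407--435.

\bibitem{Li} T. M. Liggett, \emph{Interacting Particle Systems}, Springer,
1985.

\bibitem{RAS} F. Rassoul-Agha and T. Sepp\"al\"ainen, \emph{An almost sure
invariance principle for random walks in a space-time random environment},
Probab. Theory Related Fields \textbf{133} (2005), 299--314.

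\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, third edition, Springer, 1999.

\end{thebibliography}

\end{document}
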